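\documentclass[12pt]{article}
\usepackage{amssymb,latexsym}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}

\newtheorem{formula}{}[section]
\newtheorem{definition}[formula]{\indent Definition}
\newtheorem{corollary}[formula]{\indent Corollary}
\newtheorem{remark}[formula]{\indent Remark}
\newtheorem{lemma}[formula]{\indent Lemma}
\newtheorem{theorem}[formula]{\indent Theorem}
\newtheorem{example}[formula]{Example}

\begin{document}
\sloppy

\title{A short proof of quasi-linearity of the tropical Hilbert function (in dimension one)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elizarov and Grigoriev proved that the tropical Hilbert function of a univariate tropical polynomial with integer coefficients is eventually the sum of a linear and a periodic function. We give a short self-contained proof of this theorem, including its bounds on the period and on the start of periodicity. The dimension is obtained by counting fractional parts in a single sequence, and the sequences are glued together by means of a group of symmetries. The same proof covers tropical boolean vectors.
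\end{abstract}

{\bf keywords:} tropical Hilbert function, tropical recurrent sequence, tropical entropy

\section*{Introduction}

For background on tropical algebra we refer to \cite{MS}.

Let $\vec a=(a_0,\dots,a_n)\in\ZZ^{n+1}$, $n\ge 1$, be the coefficient vector of a tropical polynomial $\min_i\{iX+a_i\}$, and let $M:=\max_i a_i-\min_i a_i$ be its {\it amplitude}. A sequence $z=(z_1,\dots,z_k)\in\RR^k$ {\it satisfies} $\vec a$ if each of the minima
\begin{equation}\label{row}
m_j:=\min_{j\le t\le j+n}\{z_t+a_{t-j}\},\qquad 1\le j\le k-n,
\end{equation}
is attained at two or more indices $t$. The set $D(k)$ of these {\it tropical recurrent sequences} \cite{G20} is a finite union of rational convex polyhedra. It is nonempty, since for $j=1,2,\dots$ in turn one can choose $z_{j+n}$ so that the last term in (\ref{row}) equals the least of the others. The {\it tropical Hilbert function} is $d(k):=\dim D(k)$.

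The inclusion $D(k+k')\subset D(k)\times D(k')$ makes $d$ subadditive. Fekete's lemma \cite{S} therefore gives
\begin{equation}\label{fekete}
H:=\lim_{k\to\infty}d(k)/k=\inf_{k\ge1}d(k)/k .
\end{equation}
This number is the {\it tropical entropy} of $\vec a$ \cite{G20}.

Our purpose is a simpler proof of the main theorem of Elizarov and Grigoriev \cite[Theorem 5.4, Corollary 5.5]{EG}. We obtain it with explicit constants.

\begin{theorem}\label{main}
Put $N:=(4M+3)n$. The entropy $H$ is rational, and there is a positive integer $R<\exp((2N)^n)$ such that
$$d(k+R)=d(k)+HR\qquad\mbox{for all } k>N^{3n}.$$
In other words, $d(k)=Hk+r(k)$, where $r$ has period $R$ for $k>N^{3n}$. Both $H$ and $r$ can be computed from $\vec a$.
\end{theorem}

This includes the bounds $(Mn)^{O(n)}$ and $\exp((O(Mn))^n)$ of \cite{EG}, in which $M$ is understood to be at least $1$.

The proof in \cite{EG} attaches a polyhedron to every path of a finite graph, so that these polyhedra cover $D(k)$. To this end it separates bounded coordinates from unbounded ones, defines three kinds of edges by systems of inequalities, and verifies for each kind which continuations of a sequence it admits. We keep the plan of expressing $d(k)$ through paths in a graph, but we do not describe $D(k)$. Three observations take the place of the case analysis.

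\begin{itemize}
\item The dimension is the maximum of a count which depends only on the fractional parts of the coordinates of one sequence.
\item Hence a coordinate which is too large can be lowered by an integer at no cost, and unbounded coordinates never have to be considered.
\item If vertices and edges are defined as orbits of a group which preserves $D(k)$, then every path automatically comes from a sequence.
\end{itemize}

Several of the tools are known. Counting groups of tied coordinates to estimate the dimension occurs in \cite{G22} and \cite[section 7]{EG}. The estimates in our Lemma~\ref{lowering} are close to \cite[Lemmata 1.2, 1.4]{EG}. Monotone changes of fractional parts, together with a graph of subwords, are used in \cite[section 4]{G20} to detect non-periodic sequences. Our graph is a variant of the region graph of Alur and Dill \cite{AD}, and our group is known in automata theory as the group of timed automorphisms \cite{BL}, \cite{CLP}. Lemma~\ref{cycles} condenses \cite[section 4, Lemma 5.1]{EG}. The last step, shortening a path modulo the length of an optimal cycle and then refilling it, is taken from max-plus algebra \cite{HA}, \cite{CFN}. All of these steps are proved below, and Fekete's lemma is the only result we quote.

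In section~\ref{one} we express $d(k)$ through sequences with bounded differences. In section~\ref{two} we encode these sequences by paths in a graph. Section~\ref{three} identifies $H$ with the greatest mean weight of a cycle, and section~\ref{four} finishes the proof of Theorem~\ref{main}. Section~\ref{five} treats tropical boolean vectors.

\section{Reduction to sequences with bounded differences}\label{one}

Adding a constant to all $a_i$ does not change $D(k)$, so we assume $0\le a_i\le M$. We call the interval of indices $\{j,\dots,j+n\}$ in (\ref{row}) the {\it row} $j$.

\begin{definition}\label{new}
An index $t$ of a finite real sequence $z$ is {\em new} if there is no index $s$ with $t-n\le s<t$ and $z_t-z_s\in\ZZ$. Let $\nu(z)$ be the number of new indices. The sequence $z$ is {\em tame} if $|z_{t+1}-z_t|\le 2M+1$ for all $t$.
\end{definition}

\begin{lemma}\label{dimension}
$d(k)=\max\{\nu(z):\ z\in D(k)\}$.
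\end{lemma}

{\bf Proof}. Take a polyhedron of dimension $d(k)$ in $D(k)$. Its projection to suitable $d(k)$ coordinates has nonempty interior. So it contains a point $z$ at which these coordinates have pairwise distinct fractional parts. The first occurrence of each fractional part in $z$ is at a new index, whence $\nu(z)\ge d(k)$.

Conversely, let $z\in D(k)$. For each fractional part, list in increasing order the indices where it occurs, and cut the list wherever two consecutive indices differ by more than $n$. The resulting {\it blocks} begin exactly at the new indices, so there are $\nu(z)$ of them. The indices at which a given minimum (\ref{row}) is attained all lie in one block, because they are at most $n$ apart and the $a_i$ are integers. Now shift the coordinates of each block by a common small real number, chosen independently for different blocks. Every minimum is still attained at the same indices. Thus $D(k)$ contains a cube of dimension $\nu(z)$. $\Box$

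\begin{lemma}\label{lowering}
For $k>n$ the maximum in Lemma~\ref{dimension} is attained at a tame sequence.
\end{lemma}

{\bf Proof}. Let $z\in D(k)$, and consider two consecutive rows $j$ and $j+1$. Being attained twice, $m_j$ is attained at some $t\ne j$. This $t$ also lies in the row $j+1$, so $m_{j+1}\le z_t+M\le m_j+M$. In the same way $m_{j+1}$ is attained at an index of the row $j$. Hence $|m_{j+1}-m_j|\le M$.

Suppose that $z$ is not tame, say $z_t>z_s+2M+1$ with $|s-t|=1$. If $j$ is any row containing $t$, then $s$ lies in a row $j'$ with $|j'-j|\le1$, and
$$m_j\le m_{j'}+M\le z_s+2M<z_t-1 .$$
Therefore replacing $z_t$ by $z_t-1$ changes neither the minima (\ref{row}) nor the indices at which they are attained. It does not change $\nu(z)$ either. Repeat this step as long as $z$ is not tame. The process stops, since every index $t$ lies in some row $j$, and $z_t$ stays at or above the fixed number $m_j-M$. $\Box$

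\section{Construction of a graph of types}\label{two}

Let $\Gamma$ be the group of increasing bijections $g:\RR\to\RR$ such that $g(x+1)=g(x)+1$. It acts on sequences coordinatewise, and we call the orbit $[z]$ the {\it type} of $z$. For $c\in\ZZ$ and $g\in\Gamma$ we have
$$x\le y+c\quad\Longleftrightarrow\quad g(x)\le g(y)+c .$$
Inequalities of this form decide whether a sequence satisfies $\vec a$, whether it is tame, and which of its indices are new. So these properties, and the number $\nu$, depend only on the type.

\begin{definition}\label{graph}
The vertices of the directed graph $G$ are the types of tame sequences in $\RR^n$. Its edges are the types of tame sequences in $D(n+1)$. The edge $[y_1,\dots,y_{n+1}]$ leads from $[y_1,\dots,y_n]$ to $[y_2,\dots,y_{n+1}]$. Its {\em weight} is $1$ if the index $n+1$ is new, and $0$ otherwise.
\end{definition}

Loops and multiple edges are allowed, and a path may repeat vertices and edges. For a path $T$ we write $l(T)$ for its length (the number of edges), $w(T)$ for the sum of the weights of its edges, and $\nu(T)\le n$ for the value of $\nu$ at its first vertex.

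\begin{lemma}\label{size}
The graph $G$ is finite, and the number $V$ of its vertices is at most $N^{n-1}$.
\end{lemma}

{\bf Proof}. Let $y\in\RR^p$ be tame. Translations belong to $\Gamma$, so we may assume $y_1=0$. Let $0=f_0<\dots<f_q$, where $q<p$, be the distinct fractional parts of the coordinates. Take an increasing piecewise linear bijection of $[0,1]$ sending each $f_i$ to $i/p$, and extend it to an element of $\Gamma$. It maps $y$ to a tame sequence in $(\frac1p\ZZ)^p$ which starts with $0$. Each of the $p-1$ successive differences of such a sequence has at most $2(2M+1)p+1\le(4M+3)p$ possible values. It remains to take $p=n$ and $p=n+1$. $\Box$

\begin{theorem}\label{paths}
For $k>n$ we have
\begin{equation}\label{formula}
d(k)=\max\{\nu(T)+w(T):\ T\mbox{ is a path in }G,\ l(T)=k-n\}.
\end{equation}
\end{theorem}

{\bf Proof}. A tame $z\in D(k)$ gives the path $T$ with the edges $[z_j,\dots,z_{j+n}]$, $1\le j\le k-n$. Whether an index is new is decided by its own coordinate and the $n$ preceding ones, so $\nu(z)=\nu(T)+w(T)$.

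By Lemma~\ref{lowering} it suffices to show that every path of positive length arises in this way. For a single edge this is the definition. Suppose that $z$ gives $T$, and let $e$ be an edge leaving the last vertex of $T$. The first $n$ coordinates of a representative $y$ of $e$ have the same type as the last $n$ coordinates of $z$. After applying an element of $\Gamma$ to $y$, they are equal to them. Then $(z,y_{n+1})$ is tame, satisfies $\vec a$, and gives the path $T$ followed by $e$. $\Box$

\section{The entropy via cycles of the graph}\label{three}

We call a path {\it maximal} if it attains the maximum in (\ref{formula}). The {\it mean} of a closed path $C$ of positive length is $w(C)/l(C)$. A simple cycle is {\it optimal} if its mean equals $H$. Put $K:=V^2(V+n)$.

\begin{lemma}\label{cycles}
i) Every closed path has mean at most $H$.

ii) An optimal cycle exists. In particular, $H$ is a fraction with denominator at most $V$.

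iii) For $k>K$, every maximal path of length $k-n$ passes through a vertex of an optimal cycle.
\end{lemma}

{\bf Proof}. Running $p$ times around a closed path $C$ gives $d(n+p\,l(C))\ge p\,w(C)$. Letting $p\to\infty$ proves i).

Let $T$ be a maximal path of length $k-n\ge V$. Delete simple cycles from $T$ one after another until no vertex is repeated. At least one cycle is deleted, and fewer than $V$ edges remain. Let $\lambda$ be the greatest mean of a deleted cycle. By (\ref{fekete}) and (\ref{formula}) we have $Hk\le d(k)\le n+V+\lambda k$. Together with i) this yields
$$0\le H-\lambda\le (V+n)/k .$$
Since $k$ can be arbitrarily large and $G$ has finitely many simple cycles, ii) follows. If $k>K$, then $H$ and $\lambda$ are fractions with denominators at most $V$ which differ by less than $1/V^2$. So $\lambda=H$, which proves iii). $\Box$

\section{Proof of quasi-linearity}\label{four}

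Let $R$ be the least common multiple of the lengths of the optimal cycles, and let $r(k):=d(k)-Hk$.

\begin{theorem}\label{period}
If $k,k'>K$ and $k\equiv k'\pmod R$, then $r(k)=r(k')$.
\end{theorem}

{\bf Proof}. Take a maximal path $T$ of length $k-n$. By Lemma~\ref{cycles}~iii) it passes through a vertex $v$ of an optimal cycle $C$. The length $c$ of $C$ divides $R$ and is at most $V$. Split $T$ at $v$ into two parts.

If a part has length at least $cV$, then two of the vertices which it reaches after $0,c,2c,\dots,Vc$ steps coincide. Delete the closed path between them. This keeps the endpoints of the part and its length modulo $c$, and by Lemma~\ref{cycles}~i) it does not decrease $w-Hl$. Repeat until both parts are shorter than $cV$.

The total length is now congruent to $k'-n$ modulo $c$. It is also less than $2V^2\le K+1-n\le k'-n$. So by inserting copies of $C$ at $v$ we obtain a path $T'$ of length exactly $k'-n$. The insertion does not change $w-Hl$, and $T'$ has the same first vertex as $T$. Hence
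$$d(k')-d(k)\ge w(T')-w(T)\ge H(k'-k),$$
that is, $r(k')\ge r(k)$. Exchanging $k$ and $k'$ gives the equality. $\Box$ \vspace{2mm}

{\bf Proof of Theorem~\ref{main}}. Rationality of $H$ is Lemma~\ref{cycles}~ii), and periodicity is Theorem~\ref{period}. From $V\le N^{n-1}$ and $R\le V!$ we get
$$K\le N^{2n-2}(N^{n-1}+n)\le N^{3n},\qquad \ln R\le V\ln V<nN^n<(2N)^n .$$
Each value $d(k)$ can be found by linear programming, as $D(k)$ is an explicit finite union of rational polyhedra. Put $k_0:=N^{3n}+1$ and $R_0:=(N^{n-1})!$, a multiple of $R$. Then $H=(d(k_0+R_0)-d(k_0))/R_0$, and the values $d(k)$ for $k\le k_0+R_0$ determine $r$. $\Box$

\begin{remark}
In \cite[Theorem 5.4]{EG} the threshold is written as $(V^2+1)(V+n)+V((1-H)V+n+1)^2$, with $V$ the number of vertices of the graph built there. Lemma~\ref{cycles} and Theorem~\ref{period} use nothing about $G$ except (\ref{formula}), with weights $0$ or $1$ and $0\le\nu(T)\le n$. So the smaller threshold $V^2(V+n)$ is valid for that graph as well.
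\end{remark}

\begin{example}
Let $\vec a=(0,0,0)$. The vertices of $G$ are $v_x:=[0,x]$ for $x\in\{0,\pm\frac12,\pm1\}$. The edges are the loop $[0,0,0]$ and the two triangles $[0,0,x]$, $[0,x,0]$, $[x,0,0]$ with $x=\frac12$ and $x=1$. Only $[0,0,\frac12]$ has weight $1$, so $H=1/3$. The value of $\nu$ is $2$ at $v_{\pm1/2}$ and $1$ at the other vertices. A maximal path is obtained by starting at $v_{-1/2}$ and running around the first triangle. This recovers the formula $d(k)=\lfloor(k-1)/3\rfloor+2$ of \cite[Example 5.6]{EG}.
\end{example}

\section{The case of tropical boolean vectors}\label{five}

A vector $\vec a$ is {\it tropical boolean} if $a_0=a_n=0$ and all $a_i\in\{0,\infty\}$. In \cite[section 6]{EG} such vectors are handled by a second graph construction. Here Definition~\ref{graph} serves unchanged.

\begin{corollary}
Theorem~\ref{main} holds for tropical boolean vectors, with $M:=0$.
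\end{corollary}

{\bf Proof}. The minima (\ref{row}) are finite, so terms with $a_i=\infty$ never attain them and can be ignored. Only Lemma~\ref{lowering} needs another proof. Let $z\in D(k)$. Then $\varepsilon z\in D(k)$ for every $\varepsilon>0$. For small $\varepsilon$ all coordinates of $\varepsilon z$ lie in an interval of length less than $1$. Then $\varepsilon z$ is tame, and two of its coordinates differ by an integer only if the corresponding coordinates of $z$ are equal. Hence $\nu(\varepsilon z)\ge\nu(z)$. $\Box$

\end{document}
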